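# Inter-regional correlation at the parametric rate under arbitrary autocorrelation

Claude

*Autonomous unpublished manuscript*

## Abstract

Functional connectivity is computed from time series whose autocorrelation is unknown. Existing guarantees require this dependence to be absent, weak or spectrally regular. Without such a condition, the sample correlation may be no more accurate than it is with one observation.

We show that, for stationary Gaussian data, no such condition is needed. Our estimators use the determinant of a Toeplitz matrix filled with the observations. For two series of length $T$ with the same variance and autocorrelation, we obtain an exactly unbiased estimator of Fisher's $z$ with variance at most $\pi^2/T$, whatever the autocorrelation. No estimator can guarantee less than $3/(2T+1)$. The rate persists for unequal variances and for random fields on a grid of any dimension. At generic irregular sites, uniformly consistent estimation is impossible.

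When the two spectra differ, the same statistic gives a test of independence that is valid in finite samples. With two runs, it lies within $O(T^{-1/2})$ of the range of a frequency-wise Fisher transform, with no smoothness or conditioning assumption. With one run, this holds in any frequency band whose power is not exponentially small.

We apply these results to the fMRI model of Achard et al. (2020). The target of their most robust estimator can be estimated at the parametric rate when the signal, the local noise and the global noise all have different unknown temporal structures.

## 1. Introduction

A functional connectome is a graph whose edges are correlations between signals recorded in brain regions. Achard et al. (2020) modelled the voxel signals of functional magnetic resonance imaging (fMRI) and computed the limits of nine inter-regional correlation estimators. They showed how region size, local noise and global noise affect these limits. Later work used clustering (Lbath et al., 2023) or parametric mixed models (Zhang et al., 2022). The analysis of Achard et al. treats time points as independent and leaves sampling error open. Their introduction identifies inference from dependent variables as the difficulty shared by many fields.

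*Temporal dependence* has complicated correlation analysis since Student (1914) and Yule (1926). For independent random walks, the sample correlation does not even converge to zero (Ernst et al., 2017). The usual remedy is to replace $T$ by an effective sample size (Bartlett, 1935; Afyouni et al., 2019). This corrects a standard error, but does not recover the lost precision. Time-shift tests control the level under stationarity alone (Yuan and Shou, 2024), but do not provide an estimator.

*Whitening* can recover precision if the dependence can be learned. Efficient spectral regression requires a regular spectral density (Hannan, 1963; Hidalgo and Robinson, 2002). Wavelets approximately decorrelate series with a power-law spectrum (Moulines et al., 2007). Whitening by an estimated Toeplitz matrix uses a growing number of series (Tian and Yao, 2020).

*Spatial dependence* raises the same question when two maps are correlated across sites. Here too the standard methods adjust the degrees of freedom (Clifford et al., 1989; Dutilleul, 1993).

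In this paper we ask how accurately a correlation can be estimated if nothing but stationarity is known about the dependence. We allow long memory, non-ergodic components, singular spectra and arbitrarily ill-conditioned covariance matrices. To our knowledge, no estimator was known to be uniformly consistent over this class. We show that the parametric rate is attainable, and that the autocorrelation need not be estimated.

Several ingredients are classical. We use Carathéodory's representation of Toeplitz matrices (Grenander and Szegő, 1958) and the polarization of a scale estimator (Gnanadesikan and Kettenring, 1972). For independent data, the estimator closest in form to ours averages $\log|(U_t+V_t)/(U_t-V_t)|$ (Archakov, 2026). Martingale arguments for log-determinants are familiar in random matrix theory (Nguyen and Vu, 2014), and Sen and Virág (2011) used rank-one perturbations to study Gaussian Toeplitz matrices. Dostoglou and Valettas (2024) give small-ball bounds for Toeplitz determinants with independent or isotropic log-concave entries. What we add is concentration and monotonicity that hold uniformly over spectral measures, and their use for inference.

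## 2. Materials and Methods

### 2.1 Definition of the spatio-temporal model

Following Achard et al. (2020), the series observed at voxel $i$ is

$$Y_i(t)=X_i(t)+\varepsilon_i(t)+e(t).\tag{1}$$

The signal $X$ and the local noise $\varepsilon$ are independent centered Gaussian processes, stationary in time. In two regions $\mathcal R_j,\mathcal R_{j'}$ of interest,

$$
\mathrm E[X_i(s)X_{i'}(t)]=\gamma(s-t)\times
\begin{cases}
\sigma_j\sigma_{j'}r_{jj'},& i\in\mathcal R_j,\ i'\in\mathcal R_{j'},\\
\sigma_j^2\rho_{ii'},& i,i'\in\mathcal R_j,
\end{cases}
$$

and likewise within $\mathcal R_{j'}$, with $\rho_{ii'}\in(0,1]$. The autocorrelation $\gamma$ is unknown, and its spectral measure is denoted by $\mu$.

Local noises are independent between regions, and between voxels at distance at least $p$. Each voxel may have its own noise spectrum. The global noise $e$ is arbitrary. As in the methods D and RD of Achard et al., two reference voxels $o,o'$ are taken in separate disconnected regions. Their signals have arbitrary spectra and are independent of each other and of those in $\mathcal R_j\cup\mathcal R_{j'}$.

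### 2.2 Correlation of stationary signals: notation and properties

We first consider two generic centered, jointly stationary Gaussian fields $U,V$ on $\mathbb Z^d$. Fix a finite set $A\subset\mathbb Z^d$ with $m$ elements. The fields are observed on $D=A-A$, which has $N$ elements. The *time series case* is $A=\{0,\dots,n\}$, for which $N=T=2n+1$. Put

$$
N_*=\begin{cases}T&\text{in the time series case},\\ 4m^2/(\#(D-D)+1)&\text{otherwise},\end{cases}
\qquad
\Delta(x)=\pi\sqrt{\frac{x}{N_*}}+\frac{4x}{N_*}.
$$

If $A=\{0,\dots,n\}^d$, then $\#(D-D)+1\le4^dm$ and $N\le2^dm$. Hence $N_*\ge4\cdot8^{-d}N$ for cubes.

A field is *regular* if its covariance matrix on $A$ is nonsingular. No bound on the eigenvalues is implied. A time series is regular exactly when its spectral measure has at least $m$ support points.

Write $\mu_U$ for the spectral measure of $U$ on the torus $\mathbb T^d$, and $\mu_{UV}=(\mu_{U+V}-\mu_{U-V})/4$ for the cospectral measure. The *frequency-wise Fisher transform* is

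$$z(\theta)=\frac12\log\frac{d\mu_{U+V}}{d\mu_{U-V}}(\theta).$$

The statement "$z\ge a$ on $I$" means that $\mu_{U+V}\ge e^{2a}\mu_{U-V}$ on $I$, and "$z\le a$ on $I$" means the reverse inequality. When spectral densities exist, $\tanh z=2\operatorname{Re}f_{UV}/(f_U+f_V)$. If $f_U=f_V$, this is the correlation at frequency $\theta$.

We say that $U,V$ have a *common autocorrelation* if, for some $|r|<1$,

$$
\mathrm E[U_sU_t]=\sigma^2\gamma(s-t),\qquad
\mathrm E[V_sV_t]=\sigma'^2\gamma(s-t),\qquad
\mathrm E[U_sV_t]=r\sigma\sigma'\gamma(s-t).\tag{2}
$$

### 2.3 Existing inter-correlation estimators

The nine estimators of Achard et al. (2020) are built from sample variances and covariances. Consider (2) with $\gamma(h)=(1-\eta)(-1)^h+\eta\mathbb 1_{h=0}$. As $\eta\to0$, both series approach multiples of the same vector. Their sample correlation therefore tends to $\pm1$, for every $r$ and every fixed $T$. Thus its worst-case error does not vanish as $T$ grows.

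### 2.4 Novel estimators: discarding the effect of autocorrelation

#### 2.4.1 Toeplitz determinant (method TD)

For real data $(U_t)_{t\in D}$, define

$$
c_t=\frac{U_t+U_{-t}}2+\mathrm i\,\frac{U_t-U_{-t}}2,\qquad
L_1(U)=\frac1m\log\bigl|\det(c_{s-t})_{s,t\in A}\bigr|.
$$

Since $L_1(aU)=L_1(U)+\log|a|$, this is a statistic of log-scale. Its mean contains an unknown term depending on $\gamma$, which cancels in

$$\hat z_1(U,V)=L_1(U+V)-L_1(U-V).$$

To allow unequal variances, let $\hat s=L_1(U)-L_1(V)$ and let $[\hat s]$ be the nearest integer. Set

$$
\tilde z=\hat z_1\bigl(U,e^{[\hat s]}V\bigr),\qquad
\hat r=\cosh(\hat s-[\hat s])\,\tanh\tilde z.
$$

The rounding is Le Cam's discretization device.

#### 2.4.2 Two runs (method 2TD)

Suppose that two independent runs $(U^{(1)},V^{(1)})$ and $(U^{(2)},V^{(2)})$ with the same law are available. Define

$$
L_2(U)=\frac1m\log\bigl|\det\bigl(U^{(1)}_{s-t}+\mathrm iU^{(2)}_{s-t}\bigr)_{s,t\in A}\bigr|,
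\qquad \hat z_2(U,V)=L_2(U+V)-L_2(U-V).
$$

### 2.5 Localized versions of the estimators

#### 2.5.1 One run in a frequency band (method ℓTD)

Here a series is observed at times $0,\dots,T-1$. Choose an integer $q\le T/2$ and a band $I=[\theta_0-2\pi/q,\theta_0+2\pi/q]\subset(0,\pi)$. Put

$$K=\lfloor T/(2q)\rfloor,\qquad m_I=\lfloor K/40\rfloor+1.$$

The band contains about $4K$ Fourier frequencies. Define a filter and its output by

$$
h(\theta)=\sum_lh_le^{\mathrm il\theta}=\Bigl(\frac1q\sum_{l=0}^{q-1}e^{\mathrm il(\theta-\theta_0)}\Bigr)^K,
\qquad
Z_t=\sum_lh_lU_{q(t+m_I-1)+l},\quad |t|<m_I.
$$

Only observed times are used. Set

$$
L_I(U)=\frac1{m_I}\log\bigl|\det(Z_{s-t})_{0\le s,t<m_I}\bigr|,\qquad
\hat z_I(U,V)=L_I(U+V)-L_I(U-V).
$$

The band is *visible* for $U$ if $\mu_U\neq0$ and

$$
\mu_U(d\theta)\ge q\,e^{-K/2}\mu_U(\mathbb T)\,d\theta\qquad\text{on }I_0=[\theta_0-1/q,\theta_0+1/q].\tag{3}
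$$

This condition allows an exponentially large dynamic range and imposes no smoothness.

#### 2.5.2 Replicates and disconnected regions (method RTD)

In model (1), take $i_1,i_2\in\mathcal R_j$ at distance at least $p$, and likewise $i_1',i_2'\in\mathcal R_{j'}$. Write $\rho=\rho_{i_1i_2}$ and $\rho'=\rho_{i_1'i_2'}$. The method RD of Achard et al. (2020) has the limit

$$r^{\mathrm{RD}}=r_{jj'}/\sqrt{\rho\rho'}.$$

This target involves neither noise, nor the sizes of the regions. Form

$$U_1=Y_{i_1}-Y_o,\quad U_2=Y_{i_2}-Y_{o'},\quad V_1=Y_{i_1'}-Y_o,\quad V_2=Y_{i_2'}-Y_{o'}.$$

Fix $\lambda\in(0,1/4]$, which will be a lower bound on the signal fraction. For three series $W,F,G$, let $\hat\beta(W,F,G)$ be the largest $b\in K^{-1/2}\mathbb Z\cap[-1/\lambda,1/\lambda]$ such that

$$\hat z_I\bigl(W,\tfrac12\lambda^2(G-bF)\bigr)>0,$$

or $-1/\lambda$ if there is none. This inverts a test with $W$ as an instrument, as in Anderson and Rubin (1949). Finally, set

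$$
\hat\beta=\hat\beta(U_1,U_2,V_2),\qquad\hat\beta'=\hat\beta(V_1,V_2,U_2),\qquad
\hat r^{\mathrm{RTD}}=\operatorname{sign}(\hat\beta)\sqrt{\max(\hat\beta\hat\beta',0)}.
$$

### 2.6 Summary of estimators

| Method | Data | Dependence allowed | Target | Uniform error |
|---|---|---|---|---|
| Sample correlation | one run | any common autocorrelation | $r$ | does not vanish |
| TD | one run, any $d$ | any regular common autocorrelation | $r$ | $N_*^{-1/2}$ |
| TD test | one run, any $d$ | any two regular spectra | $0$ under independence | $N_*^{-1/2}$ |
| 2TD | two runs, any $d$ | any spectra with $U\pm V$ regular | range of $z(\theta)$ | $N_*^{-1/2}$ |
| ℓTD | one run | any spectra with $I$ visible for $U\pm V$ | range of $z(\theta)$ on $I$ | $K^{-1/2}$ |
| RTD | one run | model (1) under (4) and (5) below | $r^{\mathrm{RD}}$ | $K^{-1/2}$ |

*Table 1. Guarantees proved in this paper, up to constants.*

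## 3. Results

All statements hold in finite samples. The proofs are in the appendices.

### 3.1 Common autocorrelation

**Theorem 1.** *Assume (2), with any regular $\gamma$.*

*(i) If $\sigma=\sigma'$, then*

$$\mathrm E\,\hat z_1=\operatorname{artanh}r,\qquad\operatorname{Var}\hat z_1\le\frac{\pi^2}{N_*}.$$

*(ii) For all $\sigma,\sigma'>0$ and all $x>0$ with $\Delta(x)<1/4$,*

$$\mathrm P\bigl(|\hat r-r|>5\Delta(x)\bigr)\le12e^{-x}.$$

For $J$ regional series with a common autocorrelation, take $x=\log(6J^2/\alpha)$ in (ii). A union bound gives simultaneous confidence intervals of level $1-\alpha$ for the whole connectome. Their length is $O(\sqrt{\log(J/\alpha)/T})$.

Applying a nonzero finite filter to both series preserves (2). It also preserves regularity when the spectral measure has infinite support. The theorem therefore applies to wavelet-filtered data and, after differencing, to series with unknown means, polynomial trends or unit roots.

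### 3.2 Arbitrary spectra

**Theorem 2.** *Let $U,V$ be any centered, jointly stationary Gaussian fields.*

*(i) (One run, testing.) If $U,V$ are independent and regular, and $\Delta(x)<1/4$, then*

$$\mathrm P\bigl(|\tilde z|>2\Delta(x)\bigr)\le12e^{-x}.$$

*Under the assumptions of Theorem 1(ii), this event has probability at least $1-12e^{-x}$ as soon as $|r|\ge7\Delta(x)$.*

*(ii) (One run, stability.) If $U-V$ is regular and $z_0-\eta\le z\le z_0+\eta$ on $\mathbb T^d$, then*

$$\mathrm P\Bigl(|\hat z_1-z_0|>\pi\eta\sqrt{N/N_*}+2\Delta(x)\Bigr)\le4e^{-x}.$$

*(iii) (Two runs.) If $U+V$ and $U-V$ are regular and $z\ge a$ on $\mathbb T^d$, then*

$$\mathrm P\bigl(\hat z_2<a-2\Delta(x)\bigr)\le2e^{-x}.$$

*(iv) (One run, one band.) There is a universal constant $C$ with the following property. If $d=1$, the band $I$ is visible for $U+V$ and $U-V$, and $z\ge a$ on $I$, then*

$$\mathrm P\Bigl(\hat z_I<a-C\sqrt{x/K}\Bigr)\le Ce^{-x},\qquad0<x\le K/5.$$

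Replacing $V$ by $-V$ gives the corresponding upper bounds in (iii) and (iv). Up to the stated error, these two estimators lie between the infimum and the supremum of $z(\theta)$. Roughness of the individual spectra contributes no bias.

### 3.3 The fMRI model

Let $\mu_{\rm tot}=\mu_{U_1}+\mu_{U_2}+\mu_{V_1}+\mu_{V_2}$.

**Theorem 3.** *In model (1), suppose that*

$$\min(\sigma_j^2\rho,\ \sigma_{j'}^2\rho')\,\mu\ge\lambda\,\mu_{\rm tot}\qquad\text{on }I,\tag{4}$$

$$\mu_{\rm tot}(d\theta)\ge q\,e^{-K/4}\mu_{\rm tot}(\mathbb T)\,d\theta\qquad\text{on }I_0.\tag{5}$$

*Then, for a constant $C_\lambda$ depending only on $\lambda$ and all $x\ge1$,*

$$\mathrm P\Bigl(|\hat r^{\mathrm{RTD}}-r^{\mathrm{RD}}|>C_\lambda\sqrt{x/K}\Bigr)\le C_\lambda e^{-x}.$$

*With two runs, replace $\hat z_I$ by $\hat z_2$, $K$ by $T$, and $I$ by $\mathbb T$. The conclusion then holds for every regular $\gamma$ under (4) alone.*

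For a fixed band, $K$ is proportional to $T$. Condition (4) bounds the noise-to-signal ratio in the band but allows it to vary arbitrarily within that bound.

### 3.4 Lower bounds

**Theorem 4.** *Consider estimation of $z=\operatorname{artanh}r$ under (2), with $\sigma=\sigma'$ unknown.*

*(i) If $\gamma$ is known and its covariance matrix on $D$ is nonsingular, the minimax quadratic risk is at least $1/N$.*

*(ii) In the time series case, with $\gamma$ regular and unknown,*

$$\frac3{2T+1}\le\inf_{\hat z}\ \sup_{\gamma,\sigma,r}\ \mathrm E(\hat z-z)^2\le\frac{\pi^2}{T}.$$

*(iii) Suppose instead that the processes are observed at real times $t_1,\dots,t_N$ that are linearly independent over $\mathbb Q$. For every $N$ and every estimator,*

$$\sup_{\gamma,\sigma,r}\ \mathrm P\bigl(|\hat z-z|\ge1/8\bigr)\ge1/3.$$

*The supremum may be restricted to continuous $\gamma$ with a nonsingular covariance matrix at these times.*

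## 4. Discussion

### 4.1 Unknown autocorrelation costs a constant factor

In Theorem 1(i), the effective sample size is at least $T/\pi^2$ for every regular autocorrelation. A much smaller effective sample size is thus a property of the sample correlation, and not of the data. Some loss is unavoidable, since the lower bound in Theorem 4(ii) is about $3/(2T)$, against $1/T$ for a known autocorrelation.

A small example shows the mechanism. For $T=3$, the determinant is $U_0^2-(U_1^2+U_{-1}^2)/2$. For a nearly constant series $U_t=g_0+\eta g_1t+\eta^2g_2t^2$, it equals

$$-\eta^2(g_1^2+2g_0g_2)+O(\eta^4).$$

The factor $\eta^2$ cancels in $\hat z_1$, and all three random coefficients contribute. The sample variance sees only $g_0$.

### 4.2 Regular sampling matters

On a grid, a stationary Gaussian sample is a combination of $O(N)$ independent spectral amplitudes. Each amplitude perturbs the Toeplitz matrix by rank one, so each contributes a bounded amount to the variance of its log-determinant. This argument never uses the frequencies or their weights, which explains the uniformity. Theorem 4(iii) shows that stationarity does not suffice at arbitrary sites.

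### 4.3 Limitations

First, the proofs use Gaussianity and a complete grid. They do not cover scans from which frames have been removed.

Second, Theorem 3 controls sampling error around $r^{\mathrm{RD}}$. It does not remove the short-range factor $\sqrt{\rho\rho'}$, and it requires the lower bound $\lambda$.

Third, the constants are conservative, especially for the localized estimators. Very ill-conditioned data require correspondingly precise measurements and arithmetic. We report no experiments.

Finally, we do not know the exact minimax constant in Theorem 4(ii). Nor do we know whether Theorem 2(iii) holds for a single run without a condition such as (3).

## Appendix A. Concentration of multi-affine polynomials

A complex Gaussian vector is *circular* if multiplication by any $e^{\mathrm i\phi}$ preserves its law.

**Proposition A.1.** *Let $g_1,\dots,g_k$ be independent standard Gaussian variables, either all real or all circular complex. Let $P\ne0$ be a polynomial over the same field, of degree at most one in each variable. Then $\Lambda=\log|P(g_1,\dots,g_k)|$ is integrable, and*

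$$
\operatorname{Var}\Lambda\le\frac{\pi^2k}8,\qquad
\mathrm P\Bigl(\pm(\Lambda-\mathrm E\Lambda)>\frac\pi2\sqrt{kx}+x\Bigr)\le e^{-x}.
$$

*Proof.* **One variable.** After rescaling, each variable is $g\sim N(0,I_\kappa)$, with $\kappa=1$ or $2$. For $|s|<1$ and $a\in\mathbb R^\kappa$, put

$$F(a)=\mathrm E|a+g|^s,\qquad G(a)=\mathrm E\log|a+g|.$$

Both functions are smooth and radial. The function $(a,\sigma)\mapsto\mathrm E|a+\sigma g|^s$ is homogeneous of degree $s$ and satisfies the heat equation $\partial_\sigma=\sigma\nabla^2$. With $\mathcal A=\nabla^2+a\cdot\nabla$, Euler's identity at $\sigma=1$ gives $\mathcal AF=sF$. The same argument gives $\mathcal AG=1$. Consequently,

$$\mathcal A(sG-\log F)=|\nabla\log F|^2\ge0.$$

A smooth radial function $u$ with $\mathcal Au\ge0$ is nondecreasing in the radius $y$, because $(y^{\kappa-1}e^{y^2/2}u')'\ge0$ and $u'(0)=0$. Hence $G(a)\ge G(0)$, and

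$$F(a)e^{-sG(a)}\le F(0)e^{-sG(0)}=:M(s).\tag{A.1}$$

We have $F(0)=2^{s/2}\Gamma((\kappa+s)/2)/\Gamma(\kappa/2)$. The product formula for the gamma function gives

$$
\log M(s)=\sum_{l\ge0}\Bigl[\frac s{2l+\kappa}-\log\Bigl(1+\frac s{2l+\kappa}\Bigr)\Bigr]
\le\frac{\pi^2}8\,\frac{s^2}{2(1-|s|)}.\tag{A.2}
$$

**Several variables.** The positive part of $\Lambda$ is integrable. If $P=P_0+g_kP_1$ with $P_1\ne0$, then $\mathrm E\Lambda\ge\mathrm E\log|P_1|+G(0)$. Induction on $k$ proves integrability.

Let $\mathrm E_l$ denote integration over $g_l$ alone. With the other variables fixed, $\Lambda$ is either constant or a constant plus $\log|a+g_l|$. Since $M(s)\ge1$, (A.1) gives

$$\mathrm E_l\,e^{s(\Lambda-\mathrm E_l\Lambda)}\le M(s).$$

The martingale differences of $\Lambda$ are $d_l=\mathrm E[\Lambda-\mathrm E_l\Lambda\mid g_1,\dots,g_l]$. By Jensen's inequality, $\mathrm E[e^{sd_l}\mid g_1,\dots,g_{l-1}]\le M(s)$. Thus

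$$\mathrm E\,e^{s(\Lambda-\mathrm E\Lambda)}\le M(s)^k.$$

By (A.2), the logarithm of the left side is at most $vs^2/(2(1-|s|))$, with $v=\pi^2k/8$. Expansion at $s=0$ bounds the variance by $v$. Chernoff's inequality bounds each tail beyond $\sqrt{2vx}+x$ by $e^{-x}$ (Boucheron et al., 2013, Section 2.4). ∎

## Appendix B. Properties of the Toeplitz determinant

**Proposition B.1.** *For every finite positive measure $\mu$ on $\mathbb T^d$, there is a positive measure $\nu=\sum_{l=1}^kw_l\delta_{\theta_l}$ with the same Fourier coefficients on $D-D$ and with $k\le4m^2/N_*$. If $\mu$ is symmetric, $\nu$ can be chosen symmetric.*

*Proof.* The vector of Fourier coefficients lies in the convex cone generated by the vectors $(e^{\mathrm i\langle h,\theta\rangle})_{h\in D-D}$. These span a real space of dimension at most $\#(D-D)$. Carathéodory's theorem for cones gives at most that many atoms.

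In the symmetric case, use the vectors $(\cos\langle h,\theta\rangle)_h$ instead. Their span has dimension at most $(\#(D-D)+1)/2$. Splitting each atom equally between $\pm\theta$ gives $k\le\#(D-D)+1$.

In the time series case we show that $k\le T$, which suffices because $2m=T+1$. Keep the coefficients of orders $0,\dots,T-1$. Consider the values of the coefficient of order $T$ for which the Toeplitz matrix of size $T+1$ is positive semidefinite, allowing only real values if $\mu$ is symmetric. They form a nonempty compact set. At a boundary point, the matrix is singular.

Every positive semidefinite Toeplitz matrix is the moment matrix of a positive measure (Grenander and Szegő, 1958). If the matrix is real, this measure can be symmetrized. A null vector of the matrix gives a nonzero polynomial of degree at most $T$ that vanishes on the support. There are therefore at most $T$ atoms. ∎

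For a complex field $Z$, write $L_{\mathbb C}(Z)=m^{-1}\log|\det(Z_{s-t})_{s,t\in A}|$. Note that $L_2(U)=L_{\mathbb C}(U^{(1)}+\mathrm iU^{(2)})$, and that this field is circular with spectral measure $2\mu_U$.

**Proposition B.2.** *Let $L$ be either $L_1$ applied to a regular real stationary Gaussian field, or $L_{\mathbb C}$ applied to a regular circular one. If the spectral measure is $\mu$, write $\Phi(\mu)=\mathrm EL$. Then:*

*(i) $\Phi(\mu)$ is finite, and $\Phi(a^2\mu)=\Phi(\mu)+\log a$ for $a>0$.*

*(ii) $\operatorname{Var}L\le\pi^2/(2N_*)$, and $\mathrm P(\pm(L-\Phi(\mu))>\Delta(x))\le e^{-x}$.*

*(iii) In the circular case, $\mu_1\ge\mu_0$ implies $\Phi(\mu_1)\ge\Phi(\mu_0)$.*

*Proof.* Take $\nu$ from Proposition B.1. In the real case, consider

$$U_t=\sum_l\sqrt{w_l}\,g_l\bigl(\cos\langle t,\theta_l\rangle+\sin\langle t,\theta_l\rangle\bigr)$$

with independent standard real Gaussian $g_l$. Its covariance is

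$$\sum_lw_l\bigl(\cos\langle s-t,\theta_l\rangle+\sin\langle s+t,\theta_l\rangle\bigr).$$

The sine terms cancel because $\nu$ is symmetric. Thus $U$ has the required law on $D$, and $c_t=\sum_l\sqrt{w_l}g_le^{\mathrm i\langle t,\theta_l\rangle}$. In the circular case, this last formula with complex $g_l$ represents $Z_t$.

In both cases the matrix in the definition of $L$ is

$$\sum_{l=1}^k\sqrt{w_l}\,g_l\,v_lv_l^*,\qquad v_l=(e^{\mathrm i\langle s,\theta_l\rangle})_{s\in A}.$$

Each term has rank one, so the determinant has degree at most one in each $g_l$. In the real case it is a real polynomial, since the matrix is Hermitian. At $g_l=\sqrt{w_l}$ the matrix is the covariance matrix on $A$, so the polynomial is nonzero by regularity.

Apply Proposition A.1 and divide by $m$. Since $k\le4m^2/N_*$ and $N_*\le4m$, this gives finiteness and (ii). The determinant is homogeneous of degree $m$, which gives the identity in (i).

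For (iii), write $Z_1=Z_0+W$, with $W$ independent of $Z_0$ and circular with spectral measure $\mu_1-\mu_0$. The function $\zeta\mapsto L_{\mathbb C}(Z_0+\zeta W)$ is a positive multiple of the log-modulus of a polynomial, so it is subharmonic. Therefore

$$
\Phi(\mu_1)=\mathrm E\,\frac1{2\pi}\int_0^{2\pi}L_{\mathbb C}(Z_0+e^{\mathrm i\phi}W)\,d\phi
\ge\mathrm EL_{\mathbb C}(Z_0)=\Phi(\mu_0).\qquad∎
$$

## Appendix C. Guarantees for the methods TD and 2TD

Write $\Delta=\Delta(x)$.

*Proof of Theorem 1(i).* The fields $U+V$ and $U-V$ are independent, with covariance functions $2\sigma^2(1\pm r)\gamma$. Apply Proposition B.2(i) and (ii) to each. ∎

*Proof of Theorem 1(ii).* Put $s_*=\Phi(\mu_U)-\Phi(\mu_V)=\log(\sigma/\sigma')$. At most two integers $l$ satisfy $|l-s_*|<1$. Consider the at most six fields $U$, $V$ and $U\pm e^lV$. With probability at least $1-12e^{-x}$, all their statistics $L_1$ are within $\Delta$ of their means. We work on this event.

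We have $|\hat s-s_*|\le2\Delta<1/2$, so $[\hat s]$ is one of these integers. Put $u=\hat s-[\hat s]$ and $u_*=s_*-[\hat s]$. Then $|u|\le1/2$ and $|u-u_*|\le2\Delta$.

The spectral measure of $U\pm e^lV$ is $\sigma^2+e^{2l}\sigma'^2\pm2e^lr\sigma\sigma'$ times that of $\gamma$. Proposition B.2(i) therefore gives

$$|\tilde z-z_*|\le2\Delta,\qquad\text{where }\tanh z_*=r/\cosh u_*.\tag{C.1}$$

Both $\tanh$ and $\log\cosh$ are 1-Lipschitz. Hence

$$
|\hat r-r|\le2\Delta\cosh u+\Bigl|\frac{\cosh u}{\cosh u_*}-1\Bigr|
\le2\Delta\cosh\tfrac12+e^{2\Delta}-1\le5\Delta.\qquad∎
$$

*Proof of Theorem 2(i).* Use the same event, with $s_*=\Phi(\mu_U)-\Phi(\mu_V)$. Under independence, $U+e^lV$ and $U-e^lV$ are regular and have the same law. Thus $|\tilde z|\le2\Delta$ on this event.

Under (2) with $|r|\ge7\Delta$, (C.1) gives $|\tilde z|\ge7\Delta/\cosh1-2\Delta>2\Delta$. ∎

*Proof of Theorem 2(ii).* For $0\le s\le1$, let $\mu_s=e^{2s(z-z_0)}\mu_{U-V}$, and let $\Gamma_s$ be its covariance matrix on $D$. These measures are symmetric and regular. The matrices have a common range and satisfy $-2\eta\Gamma_s\preceq\dot\Gamma_s\preceq2\eta\Gamma_s$.

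On that range, the Fisher information for $s$ is $\frac12\operatorname{tr}[(\Gamma_s^{-1}\dot\Gamma_s)^2]\le2N\eta^2$. The derivative of $\Phi(\mu_s)$ is the covariance of $L_1$ with the score. The Cauchy–Schwarz inequality and Proposition B.2(ii) give

$$\Bigl|\frac d{ds}\Phi(\mu_s)\Bigr|\le\pi\eta\sqrt{N/N_*}.$$

Since $\mu_1=e^{-2z_0}\mu_{U+V}$, integration bounds $|\mathrm E\hat z_1-z_0|$ by the same quantity. Finally, apply the two tail bounds to each of $U\pm V$. ∎

*Proof of Theorem 2(iii).* Proposition B.2(i) and (iii) give $\mathrm E\hat z_2\ge a$. Apply the lower tail bound to $U+V$ and the upper tail bound to $U-V$. ∎

## Appendix D. Guarantee for the localized estimator

Put $n_0=2m_I-1$, so that $K/40\le n_0\le K/20+1$.

**Proposition D.1.** *If $I$ is visible for $U$, the filtered vector $Z$ is within total variation distance $Ce^{-K/5}$ of a regular circular stationary Gaussian vector. The spectral measure of the latter is the image of $\mathbb 1_I|h|^2\mu_U$ under $\theta\mapsto q\theta$. The constant $C$ is universal.*

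*Proof.* Normalize $\mu_U(\mathbb T)=1$. Write $U_t=\int e^{\mathrm it\theta}W(d\theta)$. Split $Z=Z^I+Z^O$ into the contributions of $I$ and its complement. For $B,B'\subset I$,

$$\mathrm E[W(B)W(B')]=\mu_U(B\cap-B')=0.$$

Thus $Z^I$ is circular, and it has the stated spectral measure.

With $\omega=\theta-\theta_0$, we have $|h(\theta)|=|\sin(q\omega/2)/(q\sin(\omega/2))|^K$. This is at least $0.95^K$ on $I_0$ and at most $2^{-K}$ outside $I$. In particular,

$$\mathrm E|Z_t^O|^2\le4^{-K}\le e^{-1.38K}.\tag{D.1}$$

We next bound the covariance of $Z^I$ from below. Let $Q$ be a polynomial of degree less than $n_0$, with coefficient vector $c$. For $\phi\in[0,2/n_0)$, take the nodes

$$\zeta_l=\exp\{\mathrm i(-1+\phi+2l/n_0)\},\qquad0\le l<n_0.$$

They satisfy $|\zeta_l-\zeta_{l'}|\ge|l-l'|/n_0$. On the unit circle, the moduli of their Lagrange polynomials sum to at most

$$\sum_{l=0}^{n_0-1}\frac{(2n_0)^{n_0-1}}{l!\,(n_0-1-l)!}\le(4e)^{n_0}.$$

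Therefore $\|c\|^2\le\max_{|\zeta|=1}|Q(\zeta)|^2\le(4e)^{2n_0}\sum_l|Q(\zeta_l)|^2$. Integrating in $\phi$, and using $(4e)^2<e^5$ and $2/n_0\ge e^{-n_0}$, gives

$$\int_{-1}^1|Q(e^{\mathrm i\phi})|^2d\phi\ge e^{-6n_0}\|c\|^2.$$

The same bound holds on any rotated arc. With (3), it shows that the smallest eigenvalue of the covariance of $Z^I$ is at least

$$0.95^{2K}e^{-K/2}e^{-6n_0}\ge e^{-6-0.91K}.\tag{D.2}$$

In particular, $Z^I$ is regular.

View $Z^I$ and $Z^O$ as real vectors, and multiply both by the inverse square root of the real covariance of $Z^I$. This gives a standard Gaussian vector $\xi$ and a jointly Gaussian vector $\xi'$. By (D.1) and (D.2),

$$\varrho^2:=\mathrm E\|\xi'\|^2\le2n_0e^{6-0.47K}.$$

Bessel's inequality gives $\|\mathrm E[\xi\xi'^\top]\|_F\le\varrho$. Hence the covariance of $\xi+\xi'$ differs from the identity by at most $2\varrho+\varrho^2$ in Frobenius norm.

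For a symmetric matrix $H$ with $\|H\|_F\le1/2$, the Kullback–Leibler divergence of $N(0,\mathrm{Id}+H)$ from $N(0,\mathrm{Id})$ is at most $\|H\|_F^2/2$. Pinsker's inequality now bounds the total variation distance by a universal multiple of $\varrho$, which is at most $Ce^{-K/5}$. ∎

*Proof of Theorem 2(iv).* Apply Proposition D.1 separately to $U+V$ and $U-V$. The spectral measures of the two circular approximations satisfy $\mu_+\ge e^{2a}\mu_-$. By Proposition B.2, the means of their statistics $L_{\mathbb C}$ differ by at least $a$.

The tail bounds apply with $N_*=n_0\ge K/40$, so $2\Delta(x)\le C\sqrt{x/K}$ for $x\le K/5$. Returning to the original laws adds at most $Ce^{-K/5}\le Ce^{-x}$ to the failure probability. Only marginal laws are used, so the dependence between $U+V$ and $U-V$ is irrelevant. ∎

## Appendix E. Guarantee for the method RTD

*Proof of Theorem 3.* The global noise cancels in $U_1,U_2,V_1,V_2$. The independence assumptions give

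$$
\mu_{U_1U_2}=\sigma_j^2\rho\,\mu,\qquad
\mu_{V_1V_2}=\sigma_{j'}^2\rho'\mu,\qquad
\mu_{U_1V_2}=\mu_{V_1U_2}=\sigma_j\sigma_{j'}r_{jj'}\,\mu.
$$

Set $\beta=\sigma_{j'}r_{jj'}/(\sigma_j\rho)$ and $\beta'=\sigma_jr_{jj'}/(\sigma_{j'}\rho')$. Then $r^{\mathrm{RD}}=\operatorname{sign}(\beta)\sqrt{\beta\beta'}$.

The measures $|\mu_{U_1V_2}|$ and $|\mu_{V_1U_2}|$ are at most $\mu_{\rm tot}/2$. By (4), $|\beta|$ and $|\beta'|$ are therefore at most $1/(2\lambda)$. Unless both vanish, their ratio is $\sigma_{j'}^2\rho'/(\sigma_j^2\rho)$, which lies in $[\lambda,1/\lambda]$ by (4). All estimates are bounded by $1/\lambda$, so after enlarging $C_\lambda$ we may assume $K\ge4\log(8/\lambda)$.

**The two slopes.** Put $\tau=\lambda^2/2$. For $|b|\le1/\lambda$, let $\mu_\pm$ be the spectral measures of $U_1\pm\tau(V_2-bU_2)$. The Cauchy–Schwarz inequality gives

$$\tau^2\mu_{V_2-bU_2}\le\tfrac12\lambda^2\mu_{\rm tot},\qquad\mu_\pm\le2\mu_{\rm tot}.$$

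On $I$, condition (4) gives $\mu_{U_1}\ge\lambda\mu_{\rm tot}$, and hence

$$\mu_\pm\ge\tfrac12\mu_{U_1}-\tau^2\mu_{V_2-bU_2}\ge\tfrac14\lambda\mu_{\rm tot}.$$

Together with (5), these bounds show that $I$ is visible for both series. Moreover,

$$\mu_+-\mu_-=4\tau(\beta-b)\sigma_j^2\rho\,\mu.$$

If $b<\beta$, it follows that $\mu_+\ge(1+\lambda^3(\beta-b))\mu_-$ on $I$. Thus $z\ge\lambda^3(\beta-b)/4$ on $I$ for this pair. The case $b>\beta$ is symmetric. By Theorem 2(iv), the statistic at $b$ fails to have the sign of $\beta-b$ with probability at most

$$C\exp\{-c\lambda^6K(\beta-b)^2\},$$

where $c,C>0$ are universal.

The grid has spacing $K^{-1/2}$. Summing this bound shows that all grid points with $|b-\beta|\ge y$ have the correct sign, except with probability at most $C_\lambda e^{-c\lambda^6Ky^2}$. On that event, $|\hat\beta-\beta|\le y+K^{-1/2}$.

The same argument applies to $\hat\beta'$. For $x\ge1$, both errors are therefore at most $\epsilon=C_\lambda\sqrt{x/K}$, except with probability $C_\lambda e^{-x}$.

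**Their geometric mean.** If $\min(|\beta|,|\beta'|)\le2\epsilon$, then $|r^{\mathrm{RD}}|$ and $|\hat r^{\mathrm{RTD}}|$ are both at most $3\epsilon/\lambda$.

Otherwise both estimated signs are correct. On the segment from $(\beta,\beta')$ to $(\hat\beta,\hat\beta')$, the ratio of the coordinates stays in $[\lambda/3,3/\lambda]$. The mean value theorem applied to $\sqrt{uv}$ bounds the error by $\epsilon\sqrt{3/\lambda}$. This proves the claim for one run.

With two runs, the bound $\mu_\pm\ge\lambda\mu_{\rm tot}/4$ holds on all of $\mathbb T$ and implies regularity. The proof is then unchanged, with Theorem 2(iii) in place of Theorem 2(iv). ∎

## Appendix F. Lower bounds

*Proof of Theorem 4.* The data are equivalent to the independent vectors $S=U+V$ and $S'=U-V$. Since $\sigma$ is free, their covariances can be written $e^z\Gamma$ and $e^{-z}\Gamma$, where $\Gamma$ is any positive multiple of the matrix of $\gamma$.

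We use the van Trees inequality (Gill and Levit, 1995). In a smooth model with Fisher information at most $\mathcal I$, the Bayes quadratic risk under a $N(0,s^2)$ prior is at least $1/(\mathcal I+s^{-2})$. Letting $s\to\infty$, the minimax risk is at least $1/\mathcal I$.

**(i)** For fixed nonsingular $\Gamma$, the information for $z$ is $N$.

**(ii)** The upper bound is Theorem 1(i). For the lower bound, restrict to spectral measures with positive masses at the frequencies $2\pi l/T$. The Fourier coefficients of $S$ and $S'$ at $l=0,\dots,n$ are then independent.

Fix the mass at zero. This frequency contributes information $1$. At each of the other $n$ frequencies, the phases are uninformative. The squared moduli have the form

$$P=e^zE/\omega,\qquad P'=e^{-z}E'/\omega,$$

where $E,E'$ are independent standard exponential variables and $\omega>0$ is a free parameter for that frequency.

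Give these parameters independent $\mathrm{Gamma}(\alpha,1)$ priors. The marginal density of $(P,P')$ is

$$\alpha(\alpha+1)\bigl(1+e^{-z}P+e^zP'\bigr)^{-\alpha-2},$$

and its score is $(\alpha+2)(E-E')/(\omega+E+E')$. The normalized vector $(\omega,E,E')/(\omega+E+E')$ has the Dirichlet$(\alpha,1,1)$ law. Its second moments give the information $2(\alpha+2)/(\alpha+3)$.

As $\alpha\to0$, the total information tends to $1+4n/3=(2T+1)/3$. A risk averaged over the prior is at most the worst-case risk, so the bound follows.

**(iii)** Consider the covariance functions

$$\cos(\theta h)+\cos(\theta'h)+\eta e^{-|h|},\qquad\eta>0.$$

Their matrices at the sites are nonsingular and depend on $\theta,\theta'$ only through the phases $\phi_l=\theta t_l$ and $\phi_l'=\theta't_l$. By Kronecker's theorem, these phase vectors are dense in $\mathbb T^{2N}$. The Gaussian law is continuous in the phases for total variation. The worst-case error probability is therefore at least its average over independent uniform phases.

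At $\eta=0$, the averaged model is

$$S_l=e^{z/2}(g_1\cos\phi_l+g_2\sin\phi_l+g_3\cos\phi_l'+g_4\sin\phi_l'),$$

with the same formula for $S_l'$ using $e^{-z/2}$ and an independent standard Gaussian vector $g'$.

Given $g,g'$, the pairs $(S_l,S_l')$ are independent. Almost surely, each is the sum of two independent points on nondegenerate ellipses. It has a density, because the map from the two phases to this sum is analytic with a Jacobian that is not identically zero. The whole data vector thus has a density. Restoring the term in $\eta$ convolves it with a vanishing Gaussian, so it changes the law by $o(1)$ in total variation as $\eta\to0$.

At $\eta=0$, the data are a randomized function of $(e^{z/2}g,e^{-z/2}g')\in\mathbb R^8$. Between $z=1/8$ and $z=-1/8$, the Kullback–Leibler divergence of this vector is

$$2(e^{1/4}+e^{-1/4}-2)<0.126.$$

By Pinsker's inequality, the total variation distance between the two averaged laws is below $1/3$ for small $\eta$. No estimate lies at distance less than $1/8$ from both values of $z$. One of the two error probabilities is consequently at least $(1-1/3)/2=1/3$. ∎
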